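# A mean value proof that the Lions derivative is the gradient of the derivative along densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckdahn, Li and Liang proved that the derivative $\partial_1F$ of $L\mapsto f((LQ)_\xi)$ with respect to the density $L$ satisfies $\partial_x\partial_1F=\partial_\mu f$, where $\partial_\mu f$ is the Lions derivative. Their proof uses Girsanov transformations, Malliavin calculus and a seven-step approximation. We prove the theorem with two applications of the chain rule and the mean value theorem. The proof is the same in every dimension, works on any probability space, and gives an explicit remainder.

## 1. Setting and statement

Let $\mathcal P_2$ be the set of probability measures on $\mathbb R^d$ with finite second moment, and let $W_1\le W_2$ be the Wasserstein distances. Put $m(\mu)=\int|y|\,\mu(dy)$. Fix an auxiliary probability space, with expectation $\mathbb E$, that carries a random vector of any prescribed law. Write $[X]$ for the law of $X$.

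A function $f:\mathcal P_2\to\mathbb R$ is *Lions differentiable*, with derivative $v=\partial_\mu f$, if its lift $\tilde f(X)=f([X])$ is Fréchet differentiable on $L^2$ and
$$D\tilde f(X)(Y)=\mathbb E\big[v([X],X)\cdot Y\big]. \tag{1}$$
Here each $v(\mu,\cdot):\mathbb R^d\to\mathbb R^d$ is a Borel function.

Our hypothesis on $f$ is that of Assumption 1 in [BLL].

**Assumption A.** The function $f$ is continuously Lions differentiable. There are a constant $C$ and a continuous nondecreasing $\rho:\mathbb R_+\to\mathbb R_+$ with $\rho(0)=0$ such that, for all $\mu,\nu\in\mathcal P_2$ and $x\in\mathbb R^d$,

- **(A1)** $|f(\mu)-f(\nu)|\le\rho(W_1(\mu,\nu))$;
- **(A2)** $|v(\mu,x)-v(\nu,x)|\le\rho(W_1(\mu,\nu))$;
- **(A3)** $|v(\mu,x)|\le C(1+m(\mu)+|x|)$.

"Continuously" may mean either that $\tilde f$ is $C^1$ or that $v$ is jointly continuous. The proof covers both readings. We do not need the concavity of $\rho$ assumed in [BLL].

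Define
$$U_\mu(x)=\int_0^1 v(\mu,tx)\cdot x\,dt,\qquad G(\mu,x)=U_\mu(x)-\int U_\mu\,d\mu .$$
By (A3), $U_\mu$ grows at most quadratically, so $G$ is well defined. For $d=1$ we have $U_\mu(x)=\int_0^x\partial_\mu f(\mu,y)\,dy$.

Let $(\Omega,\mathcal F,Q)$ be any probability space and let $\xi\in L^2(Q;\mathbb R^d)$. A *density* is a random variable $L>0$ with $E^Q[L]=1$. Write $Q_L=LQ$, and let $\mu_L=(LQ)_\xi$ be the law of $\xi$ under $Q_L$. Set
$$F_Q(L)=f(\mu_L),\qquad L\in\mathcal D(Q):=\{\text{densities }L\in L^2(Q):\ \mu_L\in\mathcal P_2\}.$$
The set $\mathcal D(Q)$ is convex. If $\xi\in L^4(Q)$, as in [BLL], it contains every square-integrable density.

As in [BLL, Definition 3.3], the derivative $DF_Q(L)$ is an element of $L^2(Q)$ with mean zero such that
$$F_Q(L')-F_Q(L)=E^Q[DF_Q(L)(L'-L)]+o(\|L'-L\|_2),\qquad L'\in\mathcal D(Q).$$
It is unique. Indeed, if $h$ is the difference of two candidates, differentiating along segments from $L$ shows that $E^Q[hL']$ does not depend on $L'$. Taking $L'=1$ and then $L'$ proportional to $1+\mathbf 1_{\{h>0\}}$ gives $E^Q[h^+]=0$, so $h=0$.

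Finally, [BLL] defines $\partial_1F(\mu_L,\cdot)$, up to $\mu_L$-null sets, by
$$DF_{Q_L}(1)=\partial_1F(\mu_L,\xi).$$

**Theorem.** *Let $d\ge1$ and let $f$ satisfy Assumption A.*

**(a)** *$F_Q$ is continuously $L^2(Q)$-differentiable on $\mathcal D(Q)$, and*
$$DF_Q(L)=U_{\mu_L}(\xi)-E^Q[U_{\mu_L}(\xi)].$$
*More precisely, with $\delta=E^Q[\,|\xi|\,|L'-L|\,]$,*
$$\big|F_Q(L')-F_Q(L)-E^Q[U_{\mu_L}(\xi)(L'-L)]\big|\le\delta\rho(\delta). \tag{2}$$

**(b)** *Let $\lambda\mapsto L^\lambda\in\mathcal D(Q)$ be $L^2(Q)$-differentiable on $\Lambda\subset\mathbb R^k$, and put $\mu^\lambda=\mu_{L^\lambda}$. Then $\lambda\mapsto f(\mu^\lambda)$ is differentiable and*
$$\partial_\lambda f(\mu^\lambda)=E^Q\big[U_{\mu^\lambda}(\xi)\,\partial_\lambda L^\lambda\big]=E^{L^\lambda Q}\big[U_{\mu^\lambda}(\xi)\,\partial_\lambda\ln L^\lambda\big],$$
*where $\partial_\lambda\ln L^\lambda=\partial_\lambda L^\lambda/L^\lambda$.*

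**(c)** *For every density $L$ with $\mu_L\in\mathcal P_2$, the derivative $DF_{Q_L}(1)$ exists and equals $G(\mu_L,\xi)$. Thus $G$ is a version of $\partial_1F$. This version is $C^1$ in $x$, and*
$$\partial_x\partial_1F(\mu,x)=\partial_\mu f(\mu,x)\qquad\text{for all }\mu\in\mathcal P_2,\ x\in\mathbb R^d. \tag{3}$$

**(d)** *Suppose that $Q$ is atomless, for example Wiener measure, and that $L$ and $1/L$ are bounded. Let $H:\mathcal P_2\times\mathbb R^d\to\mathbb R$ be any version of $\partial_1F$, meaning that $DF_{Q_L}(1)=H((Q_L)_\xi,\xi)$ a.s. for every choice of $\xi\in L^4(Q;\mathbb R^d)$. If $\partial_xH$ exists and is $W_2$-continuous in $\mu$, then $\partial_xH=\partial_\mu f$ everywhere.*

Part (b) contains Theorem 3.2 of [BLL], on curves of densities. Parts (a) and (c) contain their Theorem 3.3, the case $d=1$ of the main result. Parts (c) and (d) contain their Theorem 3.4, the multidimensional case.

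## 2. Previous work and what is new

**The original proof.** Buckdahn, Li and Liang [BLL] work on Wiener space with $\xi\in L^4$. For smooth Wiener functionals, they use Girsanov transformations to turn a change of density into a change of random variable, and then apply Malliavin integration by parts. General densities are reached by a seven-step approximation that uses the Clark–Ocone formula. The case $d\ge2$ has a separate argument, which assumes that $DF_Q$ exists and is Lipschitz and that $\partial_x\partial_1F$ exists and is bounded and continuous.

**The linear functional derivative.** The analogue of (3) for the linear functional derivative $\delta f/\delta m$ is classical. It comes in two directions.

- If a sufficiently regular $\delta f/\delta m$ exists, then its gradient is the Lions derivative. See Carmona and Delarue [CD, Proposition 5.48], and Ren and Wang [RW] on manifolds. This direction assumes differentiability under changes of mass, which is what (a)–(c) must establish.
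- The converse is [CD, Propositions 5.50 and 5.51]. See also the appendix of [CDLL] for the torus. As I recall these proofs, they reduce to measures with smooth positive densities, transport them along flows of vector fields, and pass to the limit, and [CD] assumes that $D\tilde f$ is Lipschitz. Assumption A does not imply that condition: consider $f(\mu)=\int\varphi\,d\mu$ with $\nabla\varphi$ bounded and continuous but not Lipschitz.

**The contribution.** What is new here is the proof. We subtract from $f$ the linear functional $\nu\mapsto\int U_\mu\,d\nu$ and apply the mean value theorem along the segment between two coupled random variables. This gives a Taylor estimate in $W_1$ directly, for arbitrary measures. No stochastic calculus, flow or reduction to smooth densities is needed, and no result of the papers above is used.

The proof also gives more than [BLL] states:

- The probability space is arbitrary, and $\xi\in L^2$ suffices.
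- The remainder (2) is explicit in every dimension.
- For $d\ge2$, the existence of $DF_Q$ and of $\partial_x\partial_1F$ is proved rather than assumed. Parts (a)–(c) need no boundedness of $L$, $1/L$ or $\partial_\mu f$.

Two ingredients are known. Formula (6) below, obtained by moving a small atom, appears in Ren and Wang [RW, Section 2]; we include its short proof. Differentiating the lift along a segment is standard. For instance, Guo, Pham and Wei [GPW, Section 3.1] expand both $f$ and an already existing $\delta f/\delta m$ along segments to bound jump terms.

## 3. The Taylor estimate

**Lemma.** *For every $\mu\in\mathcal P_2$, the function $U_\mu$ is $C^1$ and $\nabla U_\mu=v(\mu,\cdot)$. For all $\mu,\nu\in\mathcal P_2$,*
$$\Big|f(\nu)-f(\mu)-\int U_\mu\,d(\nu-\mu)\Big|\le W_1(\mu,\nu)\,\rho\big(W_1(\mu,\nu)\big). \tag{4}$$

**Proof.** *Step 1: move one atom.* Let $0<\varepsilon\le1$. Take $X$ with law $\mu$ and an independent event $A$ of probability $\varepsilon$. The random variable $X\mathbf 1_{A^c}+x\mathbf 1_A$ has law $\mu_{\varepsilon,x}=(1-\varepsilon)\mu+\varepsilon\delta_x$. Comparing it with $X$ gives
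$$W_1(\mu_{\varepsilon,x},\mu)\le\varepsilon\,(|x|+m(\mu)). \tag{5}$$
This random variable is an affine function of $x$. By (1) and the chain rule, $u_\varepsilon(x)=\varepsilon^{-1}\big(f(\mu_{\varepsilon,x})-f(\mu_{\varepsilon,0})\big)$ is $C^1$, with
$$\nabla u_\varepsilon(x)=\varepsilon^{-1}\,\mathbb E\big[v(\mu_{\varepsilon,x},x)\mathbf 1_A\big]=v(\mu_{\varepsilon,x},x). \tag{6}$$
By (A2) and (5), these gradients converge to $v(\mu,\cdot)$ locally uniformly as $\varepsilon\to0$. Since $u_\varepsilon(0)=0$, the functions $u_\varepsilon$ converge to a $C^1$ function that vanishes at $0$ and has gradient $v(\mu,\cdot)$. Integrating along rays identifies this function as $U_\mu$.

*Step 2: move along a segment.* Let $X,Y$ have laws $\mu,\nu$. Put $r=\mathbb E|Y-X|$ and, for $t\in[0,1]$,
$$X_t=X+t(Y-X),\qquad \phi(t)=f([X_t])-\mathbb E[U_\mu(X_t)].$$
By (1) and Step 1,
$$\phi'(t)=\mathbb E\Big[\big(v([X_t],X_t)-v(\mu,X_t)\big)\cdot(Y-X)\Big]. \tag{7}$$
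We may differentiate under the expectation because, by (A3), $|v(\mu,X_t)\cdot(Y-X)|$ is at most a constant times the integrable variable $(1+|X|+|Y|)^2$.

Since $W_1([X_t],\mu)\le r$, condition (A2) gives $|\phi'(t)|\le r\rho(r)$. By the mean value theorem, $|\phi(1)-\phi(0)|\le r\rho(r)$. The left side is the left side of (4). Taking the infimum over couplings $(X,Y)$ finishes the proof. ∎

## 4. Proof of the Theorem

**(a)** Couple $\mu_L$ and $\mu_{L'}$ by leaving their common part $((L\wedge L')Q)_\xi$ in place. The remaining parts, $((L-L')^+Q)_\xi$ and $((L'-L)^+Q)_\xi$, have equal mass; couple them arbitrarily. Since $|x-y|\le|x|+|y|$,
$$W_1(\mu_L,\mu_{L'})\le\delta\le\|\xi\|_2\,\|L'-L\|_2 .$$
So (4) gives (2), and the remainder is $o(\|L'-L\|_2)$.

Next we check that $U_{\mu_L}(\xi)\in L^2(Q)$. Apply (4) and (A1) to $\nu=\mu_{\varepsilon,x}$ with $\varepsilon=(1+|x|+m(\mu))^{-1}$. Here $W_1(\mu,\nu)\le1$ by (5), and $\int U_\mu\,d(\nu-\mu)=\varepsilon G(\mu,x)$. Hence
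$$|G(\mu,x)|\le2\rho(1)\,(1+|x|+m(\mu)). \tag{8}$$
Thus $U_\mu$ grows at most linearly, as required. Since $E^Q[L'-L]=0$, centering $U_{\mu_L}(\xi)$ in (2) gives the formula for $DF_Q(L)$.

Finally, (A2) gives $|U_\mu(x)-U_\nu(x)|\le|x|\,\rho(W_1(\mu,\nu))$. Therefore
$$\|DF_Q(L')-DF_Q(L)\|_2\le\|\xi\|_2\,\rho(\delta),$$
and $DF_Q$ is continuous.

**(b)** In (2), take $L=L^\lambda$ and $L'=L^{\lambda'}$, and substitute the $L^2(Q)$ expansion
$$L^{\lambda'}-L^\lambda=\partial_\lambda L^\lambda\cdot(\lambda'-\lambda)+o(|\lambda'-\lambda|).$$

**(c)** The condition $\mu_L\in\mathcal P_2$ says that $\xi\in L^2(Q_L)$. Apply (a) to the probability $Q_L$ at the density $1$. This gives $DF_{Q_L}(1)=G(\mu_L,\xi)$. By the Lemma, $G(\mu,\cdot)$ is $C^1$ with gradient $v(\mu,\cdot)$, which is (3).

**(d)** The measure $Q_L$ is atomless and $L^4(Q_L)=L^4(Q)$. So every $\mu$ with finite fourth moment equals $(Q_L)_\xi$ for some $\xi\in L^4(Q;\mathbb R^d)$, and (c) gives $H(\mu,\cdot)=G(\mu,\cdot)$ $\mu$-a.e. If $\mu$ also has full support, these two continuous functions agree everywhere, and so $\partial_xH(\mu,\cdot)=v(\mu,\cdot)$.

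Such measures are $W_2$-dense in $\mathcal P_2$: truncate a random variable and add a small independent Gaussian. Both $\partial_xH(\mu,x)$ and $v(\mu,x)$ are $W_2$-continuous in $\mu$, so they agree for all $\mu$ and $x$. ∎

## 5. Complements

The proof of the Theorem is complete, and does not depend on this section.

**The domain of $F_{Q_L}$.** If $L$ is unbounded, a $Q_L$-density $L'\in L^2(Q_L)$ may give $\xi$ a law with finite first moment but infinite second moment, even when $\xi\in L^4(Q)$. The function $f$ is not defined at such a law, which explains the moment condition in $\mathcal D(Q_L)$.

This condition can be removed. By (A1), $f$ has a unique $W_1$-continuous extension to laws with finite first moment. By (8), the map $\nu\mapsto\int U_\mu\,d\nu$ is $W_1$-continuous, so (4) extends to all such $\nu$. Hence (c) holds with $L'$ ranging over all square-integrable $Q_L$-densities.

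**The $L^1$ derivative.** Definition 3.1 of [BLL] introduces a bounded derivative with remainder $o(\|L'-L\|_1)$. Whenever it exists it is also the $L^2$ derivative, because $\|\cdot\|_1\le\|\cdot\|_2$. So (c) identifies it too.

**Without the $W_1$ modulus.** The same two steps also give the classical converse mentioned in Section 2, with no Lipschitz condition and without (A1) or (A2). Only the coupling changes.

**Proposition.** *Let $f$ be Lions differentiable, with $v$ jointly continuous on $(\mathcal P_2,W_2)\times\mathbb R^d$. Suppose that for each $W_2$-bounded set $K$ there is $C_K$ such that $|v(\mu,x)|\le C_K(1+|x|)$ for $\mu\in K$ and all $x$. Then $\nabla U_\mu=v(\mu,\cdot)$. Moreover, for $\mu,\nu\in\mathcal P_2$ and $\pi_s=(1-s)\mu+s\nu$,*
$$f(\nu)-f(\mu)=\int_0^1\!\!\int U_{\pi_s}\,d(\nu-\mu)\,ds .$$

**Proof.** The map $(\varepsilon,x)\mapsto v(\mu_{\varepsilon,x},x)$ is continuous on $[0,1]\times\mathbb R^d$. So the gradients in (6) still converge locally uniformly, and Step 1 applies. The growth bound gives (7) for every coupling, with $\phi'$ bounded.

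Take $X,Y,X_t$ as in Step 2, and an independent variable $S$ uniform on $[0,1]$. Then $Z_s=X+(Y-X)\mathbf 1_{\{S\le s\}}$ has law $\pi_s$. For $0\le s<s+h\le1$, apply (7) to the pair $(Z_s,Z_{s+h})$ and integrate in $t$:
$$\frac{f(\pi_{s+h})-f(\pi_s)}h-\int U_{\pi_s}\,d(\nu-\mu)=\int_0^1\mathbb E\Big[\Big(v\big(\pi_s+h([X_t]-\mu),X_t\big)-v(\pi_s,X_t)\Big)\cdot(Y-X)\Big]dt .$$
The right side tends to $0$ as $h\downarrow0$, by dominated convergence. So the continuous function $s\mapsto f(\pi_s)$ has right derivative $\int U_{\pi_s}\,d(\nu-\mu)$. This is continuous in $s$, again by dominated convergence. A continuous function with a continuous right derivative is $C^1$, and integrating gives the formula. ∎
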